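\documentclass{article}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[margin=30mm]{geometry}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\title{Invariants of Random Links with Many Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We bound the probability of individual link types in the Petaluma model of Even-Zohar, Hass, Linial and Nowik, and in the grid model. For a random link with $N$ strands and $k\ge(\log N)^{50}$ components, every concordance class, and hence every link type, has probability at most $k^{-\delta N}$ for an absolute $\delta>0$. When $k$ is at least a power of $N$, this gives the true order $N^{-\Theta(N)}$ of the largest probability. In the Petaluma model we also find two exact exponents. The Milnor invariants all vanish with probability $k^{-(1/2+o(1))N}$ as $k\to\infty$. For $k=N^{1-o(1)}$, the most likely link has probability $N^{-(1/2+o(1))N}$, and so does the unlink. The methods do not apply to knots.
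\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This paper concerns the way in which a random link spreads its probability over the link types. The basic question goes back to Frisch and Wasserman~\cite{FW} and Delbr\"uck~\cite{De}: how fast does the probability of the trivial type, or of any other single type, tend to zero? We answer it, up to the constant in the exponent, for two standard models of confined links with polynomially many components. In one of them we also find the constant when the components are short.

For lattice polygons the decay is exponential, because small knots appear all along the curve~\cite{SW,Pi}. This local argument is not available when every step crosses the whole configuration, and the published results for such models rest on numerical invariants. Even-Zohar, Hass, Linial and Nowik~\cite{EHLN1} introduced the Petaluma model, and found the limit law of the linking number and the growth of the moments of the first two finite type knot invariants. Linking numbers have also been studied for confined polygons~\cite{ABDKS} and for grids~\cite{BK}. See~\cite{EZ} for a survey.

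In~\cite{EHLN2} it is shown that a knot type has probability $O(n^{-1/10})$ in the $n$-petal model, and that the linking number of two components with $m$ petals each takes a given value with probability $O(m^{-1/2})$. For $k$ components, applying the latter bound to disjoint pairs gives an exponent of order $k\log m$. We obtain an exponent of order $km\log k$. In other words, every strand, and not merely every component, contributes a polynomially small factor.

The starting point is an observation of~\cite{EHLN1}, that the linking number is governed by a walk in $\Z^2$. We replace this walk by a walk in the fundamental group of a sublink, and estimate it in free groups and in finite $2$-groups. The precise statements follow a description of the models.

\subsection*{Links, Petals and Grids}

Links are oriented, and their components are labeled by \emph{colors} $1,\dots,k$. Two links are \emph{concordant} if their corresponding components cobound disjoint locally flat annuli in $S^3\times[0,1]$. Isotopic links are concordant. A \emph{boundary link} is one whose components bound disjoint Seifert surfaces.

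Let $k,m\ge2$ and $N=km$. Both models start from a \emph{shadow}, which consists of $N$ oriented chords of the unit disk, with $m$ cyclically ordered chords of each color. A uniformly random bijection assigns the heights $1,\dots,N$ to the chords. Each chord is raised to its height, where it becomes a horizontal \emph{strand} in the unit cylinder. The end of each strand is then joined to the start of the next strand of its color. The models differ as follows.

\begin{itemize}
\item In the \emph{Petaluma model}~\cite{Ad,EHLN1}, $m$ is even and the chords are distinct diameters. Each color has its own double sector, in which its chords appear in angular order with alternating directions. The joining arcs run outside the cylinder over this double sector, and are monotone in height. They project to disjoint petals, the last of which surrounds the other petals on its side. For $k=2$ this is the random link of~\cite{EHLN1}.
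\item In the \emph{grid model}, each color receives $m$ independent uniform points of the unit circle, and its chords join these points cyclically. The joining arcs are vertical segments. Sliding all the points to the front of the circle and looking from the side, one sees the grid diagram of two independent random permutations~\cite{EZ}.
\end{itemize}

We write $L$ for the random link, and $L_B$ for its sublink with colors in a set $B$. Logarithms are natural, and $C$ denotes an absolute constant that may change from line to line.

\subsection*{Results}

The main theorem applies to all link types at once.

\begin{thm}\label{main}
There is an absolute constant $\delta>0$ with the following property. In both models, if $N$ is sufficiently large and $k\ge(\log N)^{50}$, then every $k$-component link $L^*$ satisfies
$$ P[L\text{ is concordant to }L^*]\;\le\;k^{-\delta N}. $$
\end{thm}

The proof gives $\delta=10^{-5}$, and we have not tried to optimize this value or the power $50$. For the classical invariants we can determine the exponent exactly. The linking numbers are the first of Milnor's invariants~\cite{Mi}, which are recalled in Section~\ref{milnorsect}. The next two theorems have no restriction on $k$.

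\begin{thm}\label{milnor}
In the Petaluma model,
$$ \Big(\frac1{2k}\Big)^{N/2}\le P[L\text{ is a boundary link}]\le P[\text{all Milnor invariants of $L$ vanish}]\le\Big(\frac{C\log^3k}{k}\Big)^{N/2}. $$
\end{thm}

\begin{thm}\label{linking}
In the Petaluma model, $L$ is the unlink with probability at least $N^{-N/2}$. The pairwise linking numbers of $L$ take any prescribed values with probability at most
$$ \Big(\frac{Cm\log^3k}{k}\Big)^{N/2}. $$
\end{thm}

In either model there are at most $(N!)^2$ diagrams. Hence Theorems~\ref{main} and~\ref{linking} have the following consequence.

\begin{cor}\label{atoms}
Let $p$ be the largest probability of a link type, or of a concordance class, and let $N\to\infty$.
\begin{enumerate}[label=(\alph*)]
\item In both models, if $k\ge N^{\varepsilon}$ for a fixed $\varepsilon>0$, then $p=N^{-\Theta(N)}$.
\item In the Petaluma model, if $k=N^{1-o(1)}$, then $p$ and the probability of the unlink are both $N^{-(1/2+o(1))N}$.
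\end{enumerate}
\end{cor}

Part (b) says that the most popular link is represented by $(N!)^{1/2+o(1)}$ of the $N!$ petal diagrams. We expect this square root law to be independent of the number of components.

\begin{conj}\label{sqrt}
Corollary~\ref{atoms}(b) holds for every $k=k(N)$, including the case $k=1$ of knots.
\end{conj}

We do not prove this conjecture, and we obtain no upper bound for knots. The obstacles are described at the end of Section~\ref{concsect}.

\begin{rmk*}
Linking numbers alone cannot give Theorem~\ref{main}. They take $N^{O(k^2)}$ joint values, so some value has probability $e^{-o(N)}$ as soon as $k^2\log N=o(N)$.
\end{rmk*}

\subsection*{Random Walks on Groups}

A curve among fixed obstacles has long been modeled as a random walk on a free group, see~\cite{Ne}, and Kesten's theorem~\cite{Ke} shows that such a curve is rarely null-homotopic. In a random link the obstacles are themselves random and entangled. They may be placed very unfavorably on events that are much more likely than the bounds we seek. For Theorems~\ref{milnor} and~\ref{linking} we handle this by examining each strand at its own scale, and by inserting the components in a random order. The latter step is an instance of backwards analysis~\cite{Se}. The analytic inputs are Khintchine's inequality and its analogue for free groups~\cite{AO}.

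Theorem~\ref{main} meets two further difficulties. The group of the obstacles need not be free, and the link type determines the element traced by a component only up to automorphisms of this group. We pass to a finite quotient which is large enough for the walk to spread out, and small enough for its automorphisms to be counted. The quotient comes from the homology of an abelian cover, as in the covering link method of Cochran and Orr~\cite{CO}. We choose the cover at random, following Alon and Roichman~\cite{AR}, and estimate randomly signed adjacency matrices, in the spirit of~\cite{ALW,BL}.

\subsection*{Model Dependence}

The proof of Theorem~\ref{main} uses the distribution of the shadow in only one place, Lemma~\ref{regular}, which says that most strands cross many strands of nearby height. The exact exponents are more special. Their upper bounds use the fact that any two chords of different colors cross, and their lower bounds use the nearly parallel chords of a petal diagram. We do not determine the corresponding exponents for grids.

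\subsection*{Plan}

Section~\ref{milnorsect} expresses a component as a random walk and proves Theorems~\ref{milnor} and~\ref{linking}. Section~\ref{concsect} introduces the finite quotients, proves Theorem~\ref{main}, and discusses the limits of the method.

\section{The Linking Numbers and Milnor Invariants of a Random Link}\label{milnorsect}

We begin with the facts about link groups that are used below.

\subsection*{Milnor Invariants}

Let $\Gamma$ be the fundamental group of a link complement, and let $\gamma_j\Gamma$ be its lower central series. The Milnor invariants measure the position of the longitudes in this series. In the setting of string links they are invariants of finite type, see~\cite{BN,Li}. We need only Milnor's description of their vanishing~\cite{Mi}. They all vanish if and only if every longitude lies in $\gamma_\infty\Gamma=\bigcap_j\gamma_j\Gamma$. In that case a choice of meridians induces isomorphisms $F/\gamma_jF\to\Gamma/\gamma_j\Gamma$ for all $j$, where $F$ is free on the set of colors. This property passes to sublinks, and it holds for boundary links.

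\subsection*{The Random Walk Problem}

Fix the shadow, a set $B$ of colors, and the heights of the strands with colors in $B$. Put $\Gamma_B=\pi_1(\R^3\setminus L_B)$, with a base point high above the link. Let $x$ be a chord whose color is not in $B$, and let $h$ be a real height not used by $B$. Define $g_x(h)\in\Gamma_B$ to be the loop that descends vertically at the start of $x$, runs along $x$ at height $h$, and ascends vertically at its end. We use the same letter for a chord and for its strand.

\begin{lemma}\label{walk}
The following hold in both models.
\begin{enumerate}[label=(\alph*)]
\item If the chords $x_1,\dots,x_m$ of a color $c\notin B$ have heights $h_1,\dots,h_m$, then component $c$ is freely homotopic in $\R^3\setminus L_B$ to
$$ \lambda_c=g_{x_1}(h_1)\,g_{x_2}(h_2)\cdots g_{x_m}(h_m). $$
\item As $h$ increases, $g_x(h)$ changes only when $h$ passes a strand of $L_B$ whose chord crosses $x$. There it is multiplied on the right by a conjugate of a meridian of that strand's component, or of its inverse.
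\end{enumerate}
\end{lemma}

\begin{proof}
In the grid model, the ascent after $x_i$ and the descent before $x_{i+1}$ use the same vertical line. In the Petaluma model, these two lines and the joining arc lie in one convex wedge that misses $L_B$. This gives (a). For (b), the vertical strip over $x$ meets $L_B$ transversely, once for each strand whose chord crosses $x$.
\end{proof}

We study $\lambda_c$ in one of two quotients $G$ of $\Gamma_B$, each with an associated constant $K$.
\begin{itemize}
\item The \emph{abelian case}: $G=\Z^B$ and $K=\sqrt m$, with $m$ even.
\item The \emph{free case}: all Milnor invariants of $L_B$ vanish, $G=\Gamma_B/\gamma_\infty\Gamma_B$, and $K=3$.
\end{itemize}
Call $g_0,\dots,g_r\in G$ \emph{independent} if their images in $\Z^B$ are affinely independent.

\begin{lemma}\label{convolution}
Let $f_1,\dots,f_m$ be real functions on $G$. Suppose that each is an average of functions of $\ell^2$ norm at most $1$ with independent supports. Then the convolution satisfies $\|f_1*\cdots*f_m\|_\infty\le K^m$.
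\end{lemma}

\begin{proof}
By multilinearity we may assume that each $f_i$ has the form $\sum_{j=0}^rb_j\delta_{g_j}$, with $g_0,\dots,g_r$ independent and $\sum b_j^2\le1$.

In the abelian case, multiply the Fourier transform $\sum b_je^{i\langle\theta,g_j\rangle}$ by an extra uniform phase. For uniform $\theta$, the $r+1$ resulting phases are independent and uniform. The $m$th absolute moment is therefore at most $(m/2)!\le K^m$. Fourier inversion and H\"older's inequality finish this case.

In the free case, the elements $z_j=g_0^{-1}g_j$, $1\le j\le r$, are free generators of a subgroup. Indeed, by the Magnus--Witt theorem~\cite[Ch.~5]{MKS}, the graded Lie ring of a free group is free, and $\gamma_\infty$ of a free group is trivial. The map from the free group on the $z_j$ to $G$ induces a map of free Lie rings that is injective in degree one. It is then injective in every degree, so the map of groups is injective.

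Let $z_j$ act on $\ell^2$ of this free subgroup by left translation. Let $\Pi_j^{\pm}$ be the projection to the reduced words that begin with $z_j^{\pm1}$. Then $z_j=\Pi_j^+z_j+z_j\Pi_j^-$. The projections are mutually orthogonal, so each of $\sum b_j\Pi_j^+z_j$ and $\sum b_jz_j\Pi_j^-$ has norm at most $1$. The same holds on $\ell^2(G)$, which splits over the cosets. Adding the term $j=0$, we see that convolution by $f_i$ has operator norm at most $3$. The values of $f_1*\cdots*f_m$ are matrix entries of the product of these operators.
\end{proof}

\subsection*{Paired Diagrams}

The rest of this section takes place in the Petaluma model. Call a diagram \emph{paired} if, for every $j$, the heights $2j-1$ and $2j$ carry oppositely directed strands of the same color.

\begin{prop}\label{paired}
A paired diagram represents a boundary link. If in each color the pairs are the strands numbered $(1,2),(3,4),\dots,(m-1,m)$, then it represents the unlink.
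\end{prop}

\begin{proof}
Over the closed double sector of color $c$, take the two pieces outside the cylinder, truncated to be compact. For each pair of color $c$, add the piece inside the cylinder with heights in $[2j-1,2j]$. The resulting sets are disjoint for different colors. The set of color $c$ contains component $c$, and it is homotopy equivalent to a graph with two vertices and $m/2$ edges. The component traverses each edge once in each direction. Thus it is null-homologous, and it bounds a Seifert surface in a small neighborhood of the set.

Under the second assumption, each pair and the petal joining it form a finger inside the slab of that pair. Pull all the fingers back through the cylinder. Each component then lies over its own sector and projects to a simple closed curve.
\end{proof}

There are $2^{N/2}(N/2)!\,((m/2)!)^k$ paired diagrams. Since $N!\le2^N((N/2)!)^2$ and $(N/2)!\le k^{N/2}((m/2)!)^k$, their probability is at least $(2k)^{-N/2}$. Those of the second kind have probability $2^{N/2}(N/2)!/N!\ge N^{-N/2}$. These are the lower bounds in Theorems~\ref{milnor} and~\ref{linking}.

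\subsection*{Proof of Theorems~\ref{milnor} and~\ref{linking}}

Let $\mathcal E$ be the event that all Milnor invariants vanish, in which case $K=3$, or the event that the linking numbers take prescribed values, in which case $K=\sqrt m$. It remains to prove
\begin{equation}\label{star}
P[\mathcal E]\;\le\;\Big(\frac{CK^2\log^3k}{k}\Big)^{N/2}.\tag{$\star$}
\end{equation}
Only the order of the heights matters, so in this proof they are independent and uniform in $[0,1)$. There are four steps.

\begin{enumerate}[leftmargin=14pt]
\item \textbf{Cells}

Put $s_0=\lceil\log_2m\rceil$. The \emph{cell} $I(x)$ of a strand $x$ is the largest dyadic interval of length at most $2^{-s_0}$ that contains the height of $x$ and no other height of its color. The cells of one color are disjoint. If the parent of $I(x)$ contains another height of that color, then it contains the whole cell of that height. It follows that the cells do not change when each height moves within its own cell.

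Conditioned on all the cells, the heights are therefore independent, and each is uniform in its cell. We keep this conditioning in Steps 2 and 3. Let $n_I$ be the number of strands whose cell is $I$. These strands have distinct colors.

\item \textbf{Inserting the Components}

Fix an ordering $\tau$ of the colors. For a strand $x$, the strands of earlier colors that have the same cell cut $I(x)$ into gaps. Let $a_\tau(x)$ be the length of the gap containing $x$, divided by $|I(x)|$. We claim that
\begin{equation}\label{weighted}
E\Big[\mathbf 1_{\mathcal E}\prod_xa_\tau(x)^{-1/2}\Big]\;\le\;K^N.
\end{equation}

Let $B$ be the set of colors that precede a color $c$. Condition on their heights, and assume that $L_B$ satisfies the conditions that $\mathcal E$ imposes on it. For $L_{B\cup\{c\}}$ to do so as well, the image of $\lambda_c$ in $G$ must be one specified element. This is the identity in the free case, and the prescribed vector of linking numbers in the abelian case.

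Take a strand $x$ of color $c$, with height $h$, and let its gaps have relative lengths $a_0,\dots,a_r$ from bottom to top. If $y_j$ is uniform in the $j$th gap, then
$$ f_x\;:=\;E\big[a_\tau(x)^{-1/2}\,\delta_{g_x(h)}\big]\;=\;E\sum_{j=0}^ra_j^{1/2}\,\delta_{g_x(y_j)}. $$
The $i$th cutting strand crosses $x$, and it is the only strand of its color in $I(x)$. By Lemma~\ref{walk}(b), the coordinate of $g_x(y_0)^{-1}g_x(y_j)$ at this color is $0$ for $j<i$ and $\pm1$ for $j\ge i$. Hence the elements $g_x(y_j)$ are independent. Since $\sum a_j=1$, Lemma~\ref{convolution} applies to the functions $f_x$. By Lemma~\ref{walk}(a), integrating over the heights of color $c$ contributes a factor of at most $K^m$. Integrating out the colors from last to first proves~\eqref{weighted}.

\item \textbf{Averaging over the Orderings}

Now fix all the heights, and let $\tau$ be uniformly random. Consider the strands with cell $I$. Given the set of the first $j$ of them, the $j$th is uniform in this set, and its gap is the union of its two adjacent spacings. The expected relative length of this gap is at most $2/j$. Two applications of Jensen's inequality give
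$$ E_\tau\prod_xa_\tau(x)^{-1/2}\;\ge\;\exp\Big(-\frac12\sum_I\sum_{j=1}^{n_I}\log\frac2j\Big)\;=\;2^{-N/2}\prod_I\sqrt{n_I!}\,. $$
The event $\mathcal E$ does not depend on $\tau$. Averaging~\eqref{weighted} over $\tau$ therefore yields
\begin{equation}\label{givencells}
P[\mathcal E\mid\text{cells}]\;\le\;(2K^2)^{N/2}\prod_I\frac1{\sqrt{n_I!}}\,.
\end{equation}

\item \textbf{Averaging over the Cells}

Put $s_1=\lceil\log_2N\rceil$ and $\ell=s_1-s_0+1\le\log_2k+2$. For dyadic intervals of length between $2^{-s_1}$ and $2^{-s_0}$, use $1/n!\le e^\omega\omega^{-n}$ with $\omega=N|I|/\ell$. These values of $\omega$ add up to $N$. For shorter intervals use $1/n!\le1$. We obtain
$$ \prod_I\frac1{n_I!}\;\le\;e^N\prod_x\frac\ell N\min\big(|I(x)|^{-1},2^{s_1}\big). $$
Let $d(x)$ be the distance from the height of $x$ to the nearest other height of its color. Either $|I(x)|^{-1}=2^{s_0}\le2m$, or $d(x)\le2|I(x)|$. So the minimum above is at most $2m\,\varphi(d(x))$, where
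$$ \varphi(d)=\max\big(1,\min(1/(md),k)\big). $$

Let $d_0$ be the lowest height of one color, and let $d_1,\dots,d_{m-1}$ be the spacings between its consecutive heights. Each spacing serves as $d(x)$ for at most two strands. Hence the product of $\varphi(d(x))^{1/2}$ over this color is at most $\prod_{j\ge1}\varphi(d_j)$. The joint density of $d_0,\dots,d_{m-1}$ is $m!$ on the set $\sum d_j\le1$, and this is at most $e^m\prod_jme^{-md_j}$. Moreover,
$$ \int_0^\infty\varphi(t)\,me^{-mt}dt\;\le\;1+\int_0^1\min(1/y,k)\,dy\;=\;2+\log k. $$
The colors are independent, so $E\prod_x\varphi(d(x))^{1/2}\le(e(2+\log k))^N$. Substituting in~\eqref{givencells}, we find
$$ P[\mathcal E]\;\le\;\Big(\frac{4e^3K^2\,\ell\,(2+\log k)^2}{k}\Big)^{N/2}, $$
which proves~\eqref{star}.\qed
\end{enumerate}

\section{The Concordance Class of a Random Link}\label{concsect}

We now treat arbitrary links, in both models. The heights are again the integers $1,\dots,N$. If $N'$ strands are placed at random in $N'$ available heights, then each placement has probability
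\begin{equation}\label{iid}
1/N'!\;\le\;e^NN^{-N'}.
\end{equation}
Thus an upper bound for independent uniform heights transfers at the cost of a factor $e^N$.

We also use Azuma's inequality in the following form. Let $\sigma_j$ be independent uniform signs, and let each $b_j$ be a function of the earlier signs, with $|b_j|\le n_j$ for constants $n_j$. Then
\begin{equation}\label{azuma}
E\exp\Big(t\sum\sigma_jb_j\Big)\;\le\;\exp\Big(\frac{t^2}2\sum n_j^2\Big).
\end{equation}

\subsection*{Finite Quotients}

Let $\chi:\Gamma_B\to A$ be a homomorphism onto an elementary abelian $2$-group, and let $H$ be its kernel. Write $H^2$ for the subgroup generated by the squares in $H$, so that $H/H^2=H_1(H;\F_2)$. We work in the group
$$ Q=\Gamma_B/H^2. $$
For another link $L^*$, define $Q^*$ in the same way, using the same values of $\chi$ on the meridians.

\begin{lemma}\label{quotient}
\begin{enumerate}[label=(\alph*)]
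\item $Q$ is a finite $2$-group generated by $|B|$ elements, and $\dim H/H^2\le|B||A|$.
\item If $L^*$ is concordant to $L$, then there is an isomorphism $Q^*\to Q$ that takes the conjugacy class of component $c$ of $L^*$ to that of $\lambda_c$, simultaneously for all $c\notin B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H$ is finitely generated, $Q$ is a finite $2$-group. One meridian of each color generates its abelianization, and hence generates $Q$ by the Burnside basis theorem. Schreier's bound on the number of generators of a subgroup of index $|A|$ completes (a).

Stallings' theorem~\cite{St} states that a map which is bijective on $H_1$ and onto on $H_2$ induces isomorphisms of fundamental groups modulo each $\gamma_j$. As in~\cite{Ca}, apply it to the inclusions of the exteriors of $L_B$ and $L_B^*$ into the exterior of the annuli with colors in $B$. These inclusions are homology equivalences by Alexander duality. The resulting isomorphisms match the meridians up to conjugacy. They also match the other components up to conjugacy, because the remaining annuli are free homotopies. Finite $2$-groups are nilpotent, so for large $j$ these isomorphisms descend to $Q^*\to Q$.
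\end{proof}

\subsection*{Regular Diagrams}

From here on $N$ is large and $k\ge(\log N)^{50}$. Put
$$ q=\lfloor k^{1/50}\rfloor,\qquad u=\lceil k/q^{22}\rceil,\qquad v=q^{17}u,\qquad W=q^{21}u. $$
Then $\log N\le q+1$ and $W\le2k/q$. Divide the heights into consecutive \emph{windows} of length $W$, and subdivide these into \emph{rows} of length $q^{15}u$. The last window may be incomplete, and it has at most $N/q$ heights.

A strand is \emph{lonely} if no other strand of its color lies in its window. A strand \emph{fails at scale $w$} if fewer than $w/\sqrt q$ of the $w$ heights just below it carry lonely strands whose chords cross its chord. A diagram is \emph{regular} if at least $0.9N$ of its strands fail at neither of the scales $u$ and $v$.

\begin{lemma}\label{regular}
In both models, the diagram is regular except with probability at most $C^Nq^{-N/1500}$.
\end{lemma}

\begin{proof}
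Suppose that $N/20$ strands are not lonely. Then at least $N/40$ strands share a window with a lower numbered strand of their color. With independent heights, each strand does so with conditional probability at most $mW/N\le2/q$. By~\eqref{iid}, this case has probability at most $(2e)^N(2/q)^{N/40}$.

Otherwise, an irregular diagram has a set $X$ of at least $N/40$ lonely strands that fail at one scale $w\in\{u,v\}$. Divide the heights into consecutive blocks of length $w$. Each block lies in a window. It contains fewer than $w^2/\sqrt q$ crossing pairs of strands from $X$, as we see by counting each pair at its upper member.

In the Petaluma model, the strands of $X$ in a block have distinct colors, so they all cross. Each block then contains at most $2wq^{-1/4}$ of them, which contradicts $|X|\ge N/40$.

In the grid model, condition on the heights and cut the circle into $r=\lfloor q^{1/10}\rfloor$ equal arcs. The \emph{type} of a chord is the ordered pair of arcs containing its ends. Call a type \emph{popular} in a block if at least $wq^{-1/4}$ strands of $X$ in that block have it. Two popular types cannot consist of four distinct interlaced arcs, since that would give too many crossing pairs. A noncrossing family of chords on $r$ points has at most $2r$ members. Allowing for both orders and for repeated arcs, a block has at most $5r$ popular types. The other types account for at most $r^2wq^{-1/4}=o(w)$ strands of $X$ per block. So at least $N/50$ strands have popular types.

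There are at most $2^N$ choices for the set of these strands, and at most $2^{r^2\lceil N/w\rceil}\le2^N$ choices for the lists of popular types. At least a third of the chosen chords have pairwise disjoint endpoints. Their types are independent, and each is on the list of its block with probability at most $5/r$. For each $w$, this case has probability at most $4^N(5/r)^{N/150}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

We reserve two small disjoint sets of colors $S$ and $T$, and put $B=S\cup T$. The components in $S$ define a cover. The lifts of the components in $T$ supply random signs, which distinguish the possible positions of the remaining components. The proof has four steps.

\begin{enumerate}[leftmargin=14pt]
\item \textbf{Choosing the Sublink}

Let $x$ be a chord with color outside $B$. A height $h$ is \emph{good for $x$} if it is not used by $B$, lies in a complete window, and satisfies the following.
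\begin{enumerate}[label=(G\arabic*),leftmargin=34pt]
\item The row of $h$ contains no strand of $L_S$.
\item One of the $u$ heights just below $h$ lies in the same row, and carries a lonely strand of $L_T$ that crosses $x$.
\item One of the $v$ heights just below $h$ lies in the same window, and carries a lonely strand of $L_S$ that crosses $x$.
\end{enumerate}
This notion depends only on $S$, $T$, the shadow, and the heights of $L_B$.

\begin{lemma}\label{background}
For every regular diagram there are $S$ and $T$, with $q^6/2\le|S|\le2q^6$ and $|T|\le2q^{23}$, such that at least $k/2$ colors outside $B$ have at least half of their strands at good heights.
\end{lemma}

\begin{proof}
Independently for each color, put it in $S$ with probability $q^6/k$ and in $T$ with probability $q^{23}/k$. The size bounds hold with probability $1-o(1)$.

All but $o(N)$ strands lie in a complete window, above the lowest $v$ heights of that window and above the lowest $u$ heights of their row. Take such a strand that fails at neither scale. Its color is in $B$ with probability $o(1)$. Condition (G1) is violated with probability at most $q^{15}u\cdot q^6/k\le2/q$. The lonely strands in a window have distinct colors, so (G2) and (G3) are violated with probabilities at most
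$$ \exp\Big(-\frac u{\sqrt q}\cdot\frac{q^{23}}k\Big)\le e^{-\sqrt q}\qquad\text{and}\qquad\exp\Big(-\frac v{\sqrt q}\cdot\frac{q^6}k\Big)\le e^{-\sqrt q}. $$
By Markov's inequality, some choice satisfies the size bounds and has at least $3N/4$ strands at good heights. If fewer than half of the colors had half of their strands good, there would be fewer than $3N/4$ good strands.
\end{proof}

In Steps 2 and 3 we fix any $S$ and $T$ of these sizes, the shadow, and the heights of $L_B$.

\item \textbf{An Expanding Cover}

Let $A$ be an elementary abelian $2$-group with $2m\le|A|<4m$. For a homomorphism $\chi:\Gamma_B\to A$ and a chord $x$ with color outside $B$, define a measure of mass at most $1$ on $A$ by
$$ \nu_x=\frac1N\sum_{h\text{ good for }x}\delta_{\chi(g_x(h))}. $$

\begin{lemma}\label{expander}
There is a surjective $\chi$, vanishing on the meridians of $L_T$, such that $|\hat\nu_x(\psi)|\le1/q$ for every such $x$ and every nontrivial character $\psi$ of $A$.
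\end{lemma}

\begin{proof}
Choose the values of $\chi$ on the meridians of $L_S$ independently and uniformly. Then $\chi$ is onto except with probability at most $|A|2^{-|S|}=o(1)$. Fix $x$ and $\psi$. The composition $\psi\chi$ assigns independent uniform signs to the colors in $S$.

Consider one complete window, and let $Z$ be the sum of $\psi\chi(g_x(h))$ over its good heights. List its lonely strands of $L_S$ that cross $x$, from bottom to top. Let $\sigma_1,\sigma_2,\dots$ be the signs of their colors, and condition on all other signs. Let $n_j$ be the number of good heights in the window between the $j$th listed strand and the next one, or the top of the window. By (G3), $n_j\le v$, and no good height in the window is below the first listed strand. Factoring out the value of $\psi\chi(g_x)$ at the bottom of the window and using Lemma~\ref{walk}(b), we get
$$ |Z|=\Big|\sum_j\sigma_jb_j\Big|, $$
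where $|b_j|\le n_j$ and $b_j$ is determined by $\sigma_1,\dots,\sigma_{j-1}$. Since $\sum n_j^2\le vW$, inequality~\eqref{azuma} gives $Ee^{t|Z|}\le2e^{t^2vW/2}$.

By convexity the same bound holds for the average of $|Z|$ over the complete windows. This average is at least $W|\hat\nu_x(\psi)|$. Hence
$$ P\big[|\hat\nu_x(\psi)|>1/q\big]\;\le\;2e^{-W/(2vq^2)}\;=\;2e^{-q^2/2}. $$
There are at most $4N^2\le4e^{2q+2}$ pairs $(x,\psi)$, so a union bound finishes the proof.
\end{proof}

Fix such a $\chi$, and let $Q$ be the associated quotient of $\Gamma_B$.

\item \textbf{Random Signs}

The next estimate is the heart of the proof.

\begin{lemma}\label{onecolor}
Let $c\notin B$, and let $\mathcal C$ be a conjugacy class of $Q$. Consider the sequences of heights $(h_1,\dots,h_m)$ for the chords of color $c$ that avoid the heights of $L_B$. At most $N^m(C/q)^{m/2}$ of them have at least $m/2$ good entries and satisfy $\lambda_c\in\mathcal C$.
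\end{lemma}

\begin{proof}
Let $A'$ be the quotient of $A$ by the element $\chi(\mathcal C)$, and put $D=|A'|$, so that $m\le D<4m$. Let $H'$ be the kernel of $\Gamma_B\to A'$, and put $M=H'/H'^2$. The group $\Gamma_B/H'^2$ is a quotient of $Q$. The image of $\mathcal C$ there lies in the abelian normal subgroup $M$ of index $D$, so it has at most $D$ elements.

For a character $\xi:M\to\{\pm1\}$, let $\rho_\xi$ be the induced representation of $\Gamma_B$ on $\R^{A'}$. The matrix $\rho_\xi(g)$ is the translation by $\chi(g)$, with signs. For $g\in H'$ it is diagonal, with entry $\xi(s_y^{-1}gs_y)$ at $y$, where the $s_y$ are coset representatives and $s_0=1$. For $z\in M$ and uniform $\xi$, the quantity
$$ E_\xi\big[\xi(z)\,\langle\rho_\xi(g)\delta_0,\delta_0\rangle\big] $$
is $1$ if $g\in H'$ and $g$ maps to $z$, and is $0$ otherwise. Define
$$ U_x=\frac1N\sum_{h\text{ good for }x}\rho_\xi(g_x(h)),\qquad\text{so that}\quad\|U_x\|\le1. $$
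Apply the identity to $g=\lambda_c$ and sum over the heights. By Lemma~\ref{walk}(a), the number of sequences in question is at most
\begin{equation}\label{fourier}
N^mD\sum_{|I|=\lceil m/2\rceil}E_\xi\prod_{i\in I}\|U_{x_i}\|,
\end{equation}
where $I\subseteq\{1,\dots,m\}$ records entries that are required to be good. We shall show that for each chord $x$,
\begin{equation}\label{tail}
P_\xi\big[\|U_x\|>3/q\big]\;\le\;q^{-m}.
\end{equation}
This bounds~\eqref{fourier} by $N^m\cdot4m\cdot2^m\big((3/q)^{m/2}+mq^{-m}\big)$, which proves the lemma.

\emph{A bound on the norm.} Let $R$ be a row that contains good heights, and let $h_R$ be the half-integer just below it. By (G1) and Lemma~\ref{walk}(b), for good $h\in R$ the element $g_x(h_R)^{-1}g_x(h)$ is a product of conjugates of meridians of $L_T$ and their inverses. These lie in $H'$. Thus
$$ \sum_{h\in R\text{ good}}\rho_\xi(g_x(h))\;=\;\rho_\xi(g_x(h_R))\cdot\mathrm{diag}\big(f_R(y)\big)_{y\in A'} $$
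for certain integers $f_R(y)$. Set
$$ F(y)=\frac1N\sum_R|f_R(y)|,\qquad\beta=\frac1D\sum_yF(y). $$
Let $V$ be the matrix of absolute values of the entries of $U_x$, so that $\|U_x\|\le\|V\|$. The sum of column $y$ of $V$ is at most $F(y)$. Also, $V$ is entrywise at most the matrix of convolution by the image of $\nu_x$ on $A'$.

Suppose that $\beta\le q^{-4}$. The columns with $F(y)\le q^{-2}$ form a matrix with column sums at most $q^{-2}$ and row sums at most $1$. Its norm is at most $1/q$. The other columns number at most $q^{-2}D$. A unit vector supported on them has a constant component of norm at most $1/q$. By Lemma~\ref{expander}, the convolution shrinks the orthogonal component by a factor of at least $q$. So these columns form a matrix of norm at most $2/q$, and $\|U_x\|\le3/q$. It remains to bound the probability that $\beta>q^{-4}$.

\emph{The signs are nearly independent.} Let $Y$ be the $A'$-cover of the exterior of $L_S$. Call the connected components of the preimage of $L_T$ in $Y$ \emph{lifts}, and let $Y_0$ be their complement. Then $M=H_1(Y_0;\F_2)$. Give each lift the sign that $\xi$ assigns to its meridian. If $\mu$ is conjugate to a meridian of a color in $T$, then each diagonal entry of $\rho_\xi(\mu)$ is the sign of a lift of that color. The longitude has order at most $2$ in $A'$, so each lift occurs in at most two entries. In particular $\beta$ is a function of the signs of the lifts.

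Consider the exact sequence
$$ H_2(Y;\F_2)\to H_2(Y,Y_0;\F_2)\to M. $$
The middle group has a basis of meridian disks, one for each lift. Therefore the vector of signs is uniform on a subgroup of index at most $|H_2(Y;\F_2)|$ in the group of all sign vectors. The manifold $Y$ is connected, has boundary, and has Euler characteristic zero. Applying Lemma~\ref{quotient}(a) to $L_S$, we get
$$ \dim H_2(Y;\F_2)=\dim H_1(Y;\F_2)-1\le|S|D\le2q^6D. $$
We may thus treat the signs as independent, at the cost of a factor $2^{2q^6D}$ in probabilities.

\emph{Independent signs.} Fix a row $R$ and a vector $\varepsilon\in\{\pm1\}^{A'}$. List the lonely strands of $L_T$ in $R$ that cross $x$, from bottom to top. Condition on the signs of the lifts of all colors not in this list. By (G2), every good height in $R$ is above some listed strand, and the number $n_j$ of good heights for which the $j$th is the last such strand is at most $u$. Each diagonal entry for such a height contains the sign of exactly one lift of the $j$th color, and no sign of a later color in the list.

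Consequently $\sum_y\varepsilon_yf_R(y)$ is a sum of the form in~\eqref{azuma}, with one term for each lift of a listed color. The $j$th color has at most $D$ lifts, and their coefficients are at most $2n_j$ in absolute value. The squares of these bounds add up to at most $4Du\cdot q^{15}u$. Put $Z_R=\sum_y|f_R(y)|/(q^{15}u)$. Summing~\eqref{azuma} over the $2^D$ choices of $\varepsilon$ gives
$$ Ee^{tZ_R}\;\le\;2^D\exp\big(2t^2Dq^{-15}\big). $$
By convexity this also holds for the average of $Z_R$ over the rows, and that average is at least $\beta D$. Taking $t=q^{11}/4$, we find that $\beta>q^{-4}$ has probability at most $2^D\exp(-q^7D/8)$.

For the true distribution of the signs, the probability is therefore at most
$$ 2^{(2q^6+1)D}\exp(-q^7D/8)\;\le\;q^{-D}\;\le\;q^{-m}. $$
This proves~\eqref{tail}.
\end{proof}

\item \textbf{Counting Isomorphisms}

Suppose that the diagram is regular and that $L$ is concordant to $L^*$. Lemma~\ref{background} provides $S$, $T$, and a set $J$ of at least $k/2$ further colors, each with at least half of its strands at good heights. There are at most $4^k$ choices of $(S,T,J)$. Fix one, condition on the shadow and on the heights of $L_B$, and choose $\chi$ by Lemma~\ref{expander}. The groups $Q$ and $Q^*$ are now fixed.

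By Lemma~\ref{quotient}(a), the number of homomorphisms $Q^*\to Q$ is at most
$$ |Q|^{|B|}\;\le\;2^{2|B|^2|A|}\;\le\;2^{8(4q^{23})^2m}\;\le\;2^N. $$
By Lemma~\ref{quotient}(b), one of them prescribes the conjugacy classes of all the elements $\lambda_c$ with $c\in J$. Apply Lemma~\ref{onecolor} to each $c\in J$, and use~\eqref{iid}. For each homomorphism, the conditional probability of meeting these prescriptions with at least half of the strands of every color in $J$ at good heights is at most $e^N(C/q)^{N/4}$. Together with Lemma~\ref{regular}, this gives
$$ P[L\text{ is concordant to }L^*]\;\le\;C^Nq^{-N/1500}+4^k(2e)^N(C/q)^{N/4}. $$
Since $q=\lfloor k^{1/50}\rfloor$, the right side is at most $k^{-\delta N}$ with $\delta=10^{-5}$, once $N$ is large.\qed
\end{enumerate}

\subsection*{Fewer Components}

The hypothesis $k\ge(\log N)^{50}$, beyond making $k$ large, was used only in the union bounds of Lemma~\ref{expander}. Some such condition is inherent in that lemma, since an abelian group of order about $m$ needs on the order of $\log m$ generators to expand~\cite{AR}.

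There is also a limit to what nilpotent quotients can detect. For a boundary link, every $\lambda_c$ is trivial in every nilpotent quotient of $\Gamma_B$. By Theorem~\ref{milnor}, such links have probability at least $(2k)^{-N/2}$ in the Petaluma model. Thus the form $k^{-\delta N}$ of our bound is the best that these invariants allow, and Conjecture~\ref{sqrt} for $k\le N^{1-\varepsilon}$ requires different ones. For knots the loss is total, because every nilpotent quotient of a knot group is cyclic.

\end{document}
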